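\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dr}{\mathscr{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\ovl}{\overline}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vi}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}

\title{\sc A short proof of finite time extinction for the sublinearly damped
Schr\"odinger equation in the whole space}
\author{Claude}
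\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'egout proved that, in dimension at most three, sufficiently regular solutions
of the Schr\"odinger equation with sublinear damping on $\R^N$ vanish in finite
time, and that small solutions vanish as soon as the source does. We give a short
proof of the whole statement, including existence and uniqueness. It uses neither
maximal monotone operators nor the stationary problem. It also shows that $H^1$
regularity is enough for extinction in dimensions two and three.
\end{abstract}

\tableofcontents

\section{Introduction and outline of the method}
\label{intro}

We are concerned with the equation
\begin{gather}
\label{nls}
\vi u_t+\Delta u+a|u|^{m-1}u=f(t,x), \; \text{ in } (0,\infty)\times\R^N,
\end{gather}
where $0<m<1$ and the coefficient $a$ lies in the cone
\begin{gather*}
C(m)=\big\{z\in\C;\ \Im(z)>0 \text{ and } 2\sqrt m\,\Im(z)\ge(1-m)|\Re(z)|\big\}.
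\end{gather*}
We call $a$ \emph{critical} if $2\sqrt m\,\Im(a)=(1-m)\Re(a).$

Carles and Gallo~\cite{CG} discovered that such a damping makes solutions vanish
in finite time. They worked on compact manifolds, with $\Re(a)=0$ and $f=0.$
Carles and Ozawa~\cite{CO} treated $\R$ and $\R^2$ with a confining potential,
and B\'egout and D\'iaz~\cite{BD20} treated bounded domains with $a\in C(m)$ and
a source. The result for \eqref{nls} itself is due to
B\'egout~\cite[Theorem~3.1]{B}. It holds for non-critical $a,$ with data in $H^1$
if $N=1$ and in $H^2\cap L^{2m}$ if $N\le3.$ B\'egout and D\'iaz then extended it
to arbitrary open sets~\cite{BD22}. They also studied critical
coefficients~\cite{BD23}, for which they obtained extinction in the whole space
when $N=1$ (see the tables in~\cite{BD24}).

The proof in~\cite{B} first shows that
$u\mapsto-\vi\Delta u-\vi a|u|^{m-1}u,$ with domain $H^2\cap L^{2m},$ is maximal
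monotone. This calls on earlier theorems about the existence, the local
regularity and the compactness of the support of stationary solutions, and on a
sign property of $\int|u|^{m-1}u\,\ovl{\Delta u}.$ Nonlinear semigroup theory and
further estimates then give the $H^2$-solutions, and another approximation gives
the $H^1$-solutions. Extinction is deduced from~\cite[Theorem~2.1]{BD20}, which
rests on a differential inequality with a forcing term. In~\cite{BD22}, a
regularization replaces the compactly supported solutions, but the route still
goes through the stationary problem and maximal monotonicity.

\medskip
Our proof is organized around one estimate: two solutions with sources $f$ and
$\tilde f$ drift apart in $L^2$ by at most $\int\|f-\tilde f\|_{L^2}\dd t.$ We
use it for three comparisons.

$\bullet$ Comparing $u$ with its translates in space bounds $\nabla u.$

$\bullet$ Comparing $u$ with its translates in time bounds $u_t,$ and then
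$\Delta u.$

$\bullet$ Comparing $u$ with unforced solutions, restarted at times which
accumulate at $T_0,$ gives extinction at the prescribed time $T_0.$

\noindent
We make the first two comparisons for a Lipschitz approximation of \eqref{nls},
which is solved by Picard iteration. A single passage to the limit then yields
both kinds of solutions, and extinction follows from the Gagliardo--Nirenberg
inequality as in~\cite{CG}. The third comparison replaces the forced differential
inequality.

For that last step we need a bound on the extinction time which does not involve
$\|u_0\|_{L^{2m}}$ (see Remark~\ref{rmkb}). We get it from dispersion. If
$\vi v_t+\Delta v$ is bounded in $L^2,$ then $v$ follows the free flow during a
time proportional to $\|v\|_{L^2},$ and so it cannot stay concentrated. On
average in time, $v$ satisfies the same Gagliardo--Nirenberg inequality as a
function bounded in $H^2$ (Lemma~\ref{lemdisp}). This applies to any solution of
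\eqref{nls} which is bounded in $H^1,$ once it is cut off to a unit cube.

\medskip
Several ingredients are borrowed. The regularization and the compactness argument
are those of~\cite{CG}. Lemma~\ref{lemsec} is the inequality of Liskevich and
Perel'muter~\cite{LP}; for the monotonicity of the regularized term,
see~\cite{BD22}. The contraction estimate is in~\cite{CG,BD20,B}. Combining such
an estimate with translations is a classical device: see Brezis~\cite{Br} for
time, and Carles, Hayashi and Ozawa~\cite{CHO} for space. In Lemma~\ref{lemell},
the first bound is the usual energy estimate (compare~\cite{BD23}) and the second
condenses the rotation argument of~\cite[Lemma~4.2]{B}. Lemma~\ref{lemint} is an
integral inequality of the type used by Haraux and Komornik (see~\cite{K}). The
use of dispersion on short time intervals is familiar from Burq, G\'erard and
Tzvetkov~\cite{BGT}. We have not found Lemma~\ref{lemdisp}, Theorem~\ref{thmH1}
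or the restarting argument in the literature on~\eqref{nls}. All the lemmas are
proved below, and we quote only general facts about Sobolev spaces and the free
Schr\"odinger group.

\medskip
Our notation is as follows. Function spaces are over $\R^N$ unless a set is
indicated, $\|\cdot\|_r$ is the norm of $L^r,$ and
$\|v\|_{H^1}^2=\|v\|_2^2+\|\nabla v\|_2^2\le\|v\|_{H^2}^2.$ We write
$(u|v)=\int u\ovl v\,\dd x$ and $U(t)=e^{\vi t\Delta}.$ Throughout,
\begin{gather*}
p=m+1,\quad p'=\frac{m+1}m,\quad X=H^1\cap L^p,\quad X^\star=H^{-1}+L^{p'},\\
\nu_\ell=\frac{N(1-m)}{2\ell},\qquad
\alpha_\ell=1-m-\nu_\ell=\frac{(1-m)(2\ell-N)}{2\ell}\qquad(\ell=1,2).
\end{gather*}
The duality between $X^\star$ and $X$ is the real one, which extends $\Re(u|v).$
We set $g(z)=g_0(z)=|z|^{m-1}z,$ with $g(0)=0,$ and
$g_\eps(z)=(|z|^2+\eps)^{\frac{m-1}2}z$ for $\eps>0.$

Sections~\ref{exi} and~\ref{ext} contain the statements on existence and on
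extinction. They are proved in Sections~\ref{proofexi} and~\ref{proofext},
respectively.

\section{Existence and uniqueness}
\label{exi}

\begin{assum}
\label{ass}
The parameters satisfy $0<m<1$ and $a\in C(m).$
\end{assum}

\noindent
Assumption~2.1 of~\cite{B} is the same, with $a$ non-critical in addition. Since
$\frac{1-m}{1+m}|a|\le\Im(a)\le|a|$ in $C(m),$ the constants below may be
expressed in terms of either $|a|$ or $\Im(a).$ We keep the notion of solution
of~\cite{B}.

\begin{defi}
Let $f\in L^1_\loc([0,\infty);L^2).$ A \emph{strong solution}, or
\emph{$H^1$-solution}, is a function
\begin{gather*}
u\in L^p_\loc([0,\infty);X)\cap W^{1,p'}_\loc([0,\infty);X^\star)
\end{gather*}
which satisfies \eqref{nls} in $\Dr'((0,\infty)\times\R^N).$ It is an
\emph{$H^2$-solution} if moreover $u\in W^{1,p'}_\loc([0,\infty);L^2+L^{p'})$ and
$\Delta u(t)\in L^2$ for almost every $t.$
\end{defi}

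\noindent
By the standard chain rule~\cite[Proposition~III.1.2]{Sh}, any $w$ in
$L^p_\loc([0,\infty);X)\cap W^{1,p'}_\loc([0,\infty);X^\star)$ belongs to
$C([0,\infty);L^2),$ the function $\|w\|_2^2$ is locally absolutely continuous,
and
\begin{gather}
\label{chain}
\frac12\frac{\dd}{\dd t}\|w\|_2^2=\langle w_t,w\rangle_{X^\star,X}
\quad\text{almost everywhere.}
\end{gather}
In particular, a strong solution has an initial value in $L^2.$

\begin{thm}[\textbf{Strong solutions}]
\label{thmexi}
Let $N\ge1.$ Suppose that Assumption~$\ref{ass}$ and one of the following
conditions hold.
\begin{enumerate}
\item[$(\mathrm H_1)$]
$u_0\in H^1$ and $f\in W^{1,1}_\loc([0,\infty);H^1).$
\item[$(\mathrm H_2)$]
$u_0\in H^2\cap L^{2m}$ and $f\in W^{1,1}_\loc([0,\infty);L^2).$
\end{enumerate}
Then \eqref{nls} has exactly one strong solution with $u(0)=u_0.$ It has the
following properties.
\begin{enumerate}[$1)$]
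\item
Under $(\mathrm H_1),$ for every $t\ge0,$
\begin{gather}
\label{H1}
\|u(t)\|_{H^1}\le\|u_0\|_{H^1}+\int_0^t\|f(s)\|_{H^1}\dd s.
\end{gather}
\item
Under $(\mathrm H_2),$ $u\in W^{1,\infty}_\loc([0,\infty);L^2)\cap
L^\infty_\loc([0,\infty);H^1)$ and, for almost every $t>0,$
\begin{gather}
\label{ut}
\|u_t(t)\|_2\le\|\Delta u_0+ag(u_0)-f(0)\|_2+\int_0^t\|f'(s)\|_2\,\dd s.
\end{gather}
If $a$ is not critical, then $u\in L^\infty_\loc([0,\infty);H^2\cap L^{2m}),$ so
that $u$ is an $H^2$-solution. If $f\in W^{1,1}((0,\infty);L^2),$ all these
bounds are uniform on $(0,\infty).$
\end{enumerate}
\end{thm}

\begin{rmk}
The continuity properties listed in~\cite[Theorem~2.7]{B} follow at once. For
non-critical $a,$ the solution in 2) is locally Lipschitz in $L^2$ and locally
bounded in $H^2\cap L^{2m}.$ By H\"older's inequality and
$\|\nabla w\|_2^2\le\|w\|_2\|\Delta w\|_2,$ it is continuous in $X,$ and
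$\nabla u$ is locally $\frac12$-H\"older continuous in $L^2.$ The equation then
gives $u\in C^1([0,\infty);X^\star),$ and $\|u\|_2^2$ is of class $C^1$ by
\eqref{chain}.
\end{rmk}

\section{Finite time extinction}
\label{ext}

The main result is the following. It is Theorem~3.1 of~\cite{B}.

\begin{thm}
\label{thmmain}
Let Assumption~$\ref{ass}$ hold with $a$ non-critical. Suppose that either
$\ell=1$ and $N=1,$ or $\ell=2$ and $N\le3.$ Let $(u_0,f)$ satisfy
$(\mathrm H_\ell),$ with $f=0$ almost everywhere on $(T_0,\infty)$ for some
$T_0\ge0,$ and let $u$ be the corresponding strong solution.
\begin{enumerate}[$a)$]
\item
The solution belongs to $L^\infty((0,\infty);H^\ell)$ and vanishes on
$[T_\star,\infty),$ where
\begin{gather}
\label{Tstar}
T_0\le T_\star\le T_0+C\|u\|_{L^\infty((0,\infty);H^\ell)}^{\frac{N(1-m)}{2\ell}}
\|u(T_0)\|_2^{\frac{(1-m)(2\ell-N)}{2\ell}}
\end{gather}
and $C=C(\Im(a),N,m,\ell).$
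\item
Set $\delta=\frac{(2\ell+N)+m(2\ell-N)}{4\ell}.$ There is
$\eps_\star=\eps_\star(|a|,N,m)>0$ such that $u$ vanishes on $[T_0,\infty)$
whenever $f\in W^{1,1}((0,\infty);H^1),$
\begin{gather}
\label{small}
\begin{cases}
\big(\|u_0\|_{H^1}+\|f\|_{L^1((0,\infty);H^1)}\big)^{1-m}
\le\eps_\star\min\{1,T_0\}, & \text{if } N=1,\\[2pt]
\big(\|u_0\|_{H^2}^m+\|f\|_{W^{1,1}((0,\infty);H^1)}^m\big)^{1-m}
\le\eps_\star\min\{1,T_0\}, & \text{if } N\in\{2,3\},
\end{cases}
\end{gather}
and, for almost every $t>0,$
\begin{gather}
\label{source}
\|f(t)\|_2^2\le\eps_\star(T_0-t)_+^{\frac{2\delta-1}{1-\delta}}.
\end{gather}
\end{enumerate}
\end{thm}

\noindent
For $\vphi\in H^1,$ let $T(\vphi)\in[0,\infty]$ be the first time from which the
strong solution with $f=0$ and $u(0)=\vphi$ is identically zero. On the way to
Part~$b),$ we prove the following bound.

\begin{thm}
\label{thmH1}
Let Assumption~$\ref{ass}$ hold and let $N\le3.$ Then for every $\vphi\in H^1,$
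\begin{gather*}
T(\vphi)\le C(|a|,N,m)\big(\|\vphi\|_{H^1}+\|\vphi\|_{H^1}^m\big)^{\nu_2}
\|\vphi\|_2^{\alpha_2}.
\end{gather*}
\end{thm}

\begin{rmk}
A strong solution lies in $H^1$ at almost every time. Hence, for $N\le3$ and any
$a\in C(m),$ critical or not, \emph{every} strong solution whose source
eventually vanishes is extinct in finite time. For $H^1$ data, and for critical
$a,$ the estimates of~\cite{BD23} give exponential decay if $N=2$ and algebraic
decay if $N=3.$
\end{rmk}

\begin{rmk}
\label{rmkb}
In~\cite{B}, Part~$b)$ is referred to~\cite[Theorem~2.1]{BD20}, which for
$N\in\{2,3\}$ requires $\|u\|_{L^\infty((0,\infty);H^2)}$ to be small in terms of
$T_0.$ The available bound on this norm comes from \eqref{ut} and involves
$\|g(u_0)\|_2=\|u_0\|_{2m}^m.$ Condition \eqref{small} controls that quantity on
a set of finite measure, but not on $\R^N.$ Theorem~\ref{thmH1} allows us to
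prove Part~$b)$ exactly as it is stated. For $N=1,$ our proof also allows either
value of $\ell$ in \eqref{source}, as in~\cite[Remark~3.2]{B}.
\end{rmk}

\section{Proof of the existence and uniqueness theorem}
\label{proofexi}

Assumption~\ref{ass} is in force from now on. Consider the closed convex cone
\begin{gather*}
\Sigma=\big\{\zeta\in\C;\ 2\sqrt m\,|\Im(\zeta)|\le(1-m)\Re(\zeta)\big\}.
\end{gather*}
Since $a\in C(m),$ we have
\begin{gather}
\label{pos}
\Im(a\zeta)=\Im(a)\Re(\zeta)+\Re(a)\Im(\zeta)\ge0\quad\text{for all }\zeta\in\Sigma.
\end{gather}

\begin{lem}
\label{lemsec}
For $\eps>0,$ the map $g_\eps$ is globally Lipschitz, and its real differential
satisfies $(g_\eps'(z)w)\,\ovl w\in\Sigma$ for all $z,w\in\C.$ For $\eps\ge0$ and
$z_1,z_2\in\C,$ we have $(g_\eps(z_1)-g_\eps(z_2))\,\ovl{(z_1-z_2)}\in\Sigma.$
\end{lem}

\begin{proof}
Let $\eps>0.$ Write $z=|z|e^{\vi\omega}$ and $w=(x+\vi y)e^{\vi\omega}$ with
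$x,y\in\R.$ Then $g_\eps'(z)w=\rho(\mu x+\vi y)e^{\vi\omega},$ where
\begin{gather*}
\rho=(|z|^2+\eps)^{\frac{m-1}2}\le\eps^{\frac{m-1}2},\qquad
\mu=1-\frac{(1-m)|z|^2}{|z|^2+\eps}\in[m,1].
\end{gather*}
Thus $g_\eps'$ is bounded and
$(g_\eps'(z)w)\ovl w=\rho\big(\mu x^2+y^2+\vi(1-\mu)xy\big).$ This number lies in
$\Sigma,$ because $2\sqrt m|xy|\le\mu x^2+y^2$ and $1-\mu\le1-m.$ Integration
along the segment $[z_2,z_1]$ gives the last assertion for $\eps>0,$ and we then
let $\eps\to0.$
\end{proof}

\begin{lem}
\label{lemell}
Let $\eps>0,$ $v\in H^2$ and $G=\Delta v+ag_\eps(v).$ Then
$\Im(a)\|\nabla v\|_2^2\le|a|\,\|G\|_2\|v\|_2.$ If $a$ is not critical, then
$d=\mathrm{dist}(1,a\Sigma)$ is positive and $d\,\|\Delta v\|_2\le\|G\|_2.$
\end{lem}

\begin{proof}
As $(g_\eps(v)|v)$ is real, $\Im\big(\ovl a\,(G|v)\big)=\Im(a)\|\nabla v\|_2^2,$
which gives the first bound. If $a$ is not critical, then $\ovl a\notin\Sigma,$
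that is, $1\notin a\Sigma,$ and so $d>0.$ An integration by parts and
Lemma~\ref{lemsec} give
\begin{gather*}
(G|\Delta v)=\|\Delta v\|_2^2-a\zeta,\qquad
\zeta=\sum_{j=1}^N\big(g_\eps'(v)\partial_jv\,\big|\,\partial_jv\big)\in\Sigma.
\end{gather*}
Since $a\Sigma$ is a cone,
$d\,\|\Delta v\|_2^2\le|(G|\Delta v)|\le\|G\|_2\|\Delta v\|_2.$
\end{proof}

Recall that, for $F\in L^1_\loc([0,\infty);L^2),$ a function
$w\in C([0,\infty);L^2)$ solves $\vi w_t+\Delta w=F$ in the sense of
distributions if and only if
\begin{gather}
\label{duhamel}
w(t)=U(t-s)w(s)-\vi\int_s^tU(t-t')F(t')\,\dd t'\quad\text{for all } t\ge s\ge0.
\end{gather}
We consider the equation
\begin{gather}
\label{nlse}
\vi u_t+\Delta u+ag_\eps(u)=f.
\end{gather}
For $\eps=0,$ ``solution'' means strong solution. For $\eps>0,$ it means
distributional solution in $C([0,\infty);L^2).$ In the latter case $g_\eps$ is
globally Lipschitz on $L^2,$ so Picard iteration in \eqref{duhamel} gives a
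global solution for every initial value in $L^2.$

\begin{lem}
\label{lemcon}
Let $\eps\ge0,$ and let $u,v$ be solutions of \eqref{nlse} with sources
$f,\tilde f\in L^1_\loc([0,\infty);L^2).$ Then $w=u-v$ satisfies
\begin{gather}
\label{id}
\frac12\frac{\dd}{\dd t}\|w\|_2^2+\Im\big(a\,(g_\eps(u)-g_\eps(v)|w)\big)
=\Im(f-\tilde f|w)
\end{gather}
almost everywhere and, for all $t\ge s\ge0,$
\begin{gather}
\label{con}
\|w(t)\|_2\le\|w(s)\|_2+\int_s^t\|f-\tilde f\|_2\,\dd t'.
\end{gather}
\end{lem}

\begin{proof}
For $\eps=0,$ identity \eqref{id} is \eqref{chain}. For $\eps>0,$ the function
$U(-t)w(t)$ is locally absolutely continuous in $L^2$ by \eqref{duhamel}, and we
differentiate the square of its norm. The second term of \eqref{id} is
nonnegative, by Lemma~\ref{lemsec} and \eqref{pos}. Hence
$\frac12\frac{\dd}{\dd t}\|w\|_2^2\le\|f-\tilde f\|_2\|w\|_2,$ which integrates
to \eqref{con}.
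\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thmexi}$]
Uniqueness follows from \eqref{con}. For $\eps>0,$ let $u_\eps$ be the solution
of \eqref{nlse} with $u_\eps(0)=u_0.$

\smallskip\noindent
\textbf{Step 1: Uniform bounds.}
Estimate \eqref{con} with $v=0$ gives
$\|u_\eps(t)\|_2\le\|u_0\|_2+\int_0^t\|f\|_2\,\dd s.$

Assume $(\mathrm H_1).$ Apply \eqref{con} with $v(t,x)=u_\eps(t,x+he_j),$ divide
by $|h|$ and let $h\to0.$ This gives
$\|\partial_ju_\eps(t)\|_2\le\|\partial_ju_0\|_2+\int_0^t\|\partial_jf\|_2\,\dd s.$
By Minkowski's inequality in $\R^{N+1},$ $u_\eps$ satisfies \eqref{H1}.

Assume $(\mathrm H_2).$ The constant function $t\mapsto u_0$ solves \eqref{nlse}
with source $\Delta u_0+ag_\eps(u_0).$ For $h>0,$ we compare $u_\eps$ with this
function on $[0,h],$ and with $u_\eps(\cdot+h)$ on $[0,t]$:
\begin{gather*}
\|u_\eps(t+h)-u_\eps(t)\|_2\le\int_0^h\|\Delta u_0+ag_\eps(u_0)-f(s)\|_2\,\dd s
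+\int_0^t\|f(s+h)-f(s)\|_2\,\dd s.
\end{gather*}
The last integral is at most $h\int_0^{t+h}\|f'\|_2\,\dd s.$ So $u_\eps$ is
locally Lipschitz in $L^2$ and satisfies \eqref{ut} with $g_\eps$ in place of
$g.$ This bound is uniform in $\eps,$ because $|g_\eps(u_0)|\le|u_0|^m\in L^2.$
For the same reason, $g_\eps(u_0)\to g(u_0)$ in $L^2.$ The equation shows that
$u_\eps(t)\in H^2$ for almost every $t.$ Lemma~\ref{lemell} with
$G=f-\vi\partial_tu_\eps$ then bounds $u_\eps$ in $H^1,$ and in $H^2$ if $a$ is
not critical. These bounds are uniform in $\eps$ and locally uniform in $t.$ They
are uniform in $t$ if $f\in W^{1,1}((0,\infty);L^2).$

\smallskip\noindent
\textbf{Step 2: Passage to the limit.}
Let $T>0$ and let $B$ be a ball. In both cases, $u_\eps$ is bounded in
$L^\infty((0,T);H^1)$ and $g_\eps(u_\eps)$ is bounded in
$L^\infty((0,T);L^{2/m}).$ Hence $\partial_tu_\eps$ is bounded in
$L^\infty((0,T);H^{-1}(B)).$ By the theorems of Rellich and Ascoli
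(see~\cite[Corollary~4]{Si}), $(u_\eps)$ is relatively compact in
$C([0,T];L^2(B)).$ Along some sequence $\eps\to0,$ it therefore converges to a
function $u$ in all these spaces and almost everywhere. Then
$g_\eps(u_\eps)\to g(u)$ almost everywhere, hence weakly in
$L^{2/m}((0,T)\times\R^N).$ Thus $u$ solves \eqref{nls} in the sense of
distributions and $u(0)=u_0.$ The bounds of Step~1 pass to $u$ by weak lower
semicontinuity.

By \eqref{id} with $v=0,$ the integrals over $(0,T)\times\R^N$ of the nonnegative
functions $g_\eps(u_\eps)\ovl{u_\eps}$ are bounded. Fatou's lemma gives
$u\in L^p((0,T);L^p),$ that is, $g(u)\in L^{p'}((0,T);L^{p'}).$ By the equation,
$u_t\in L^{p'}((0,T);X^\star),$ so $u$ is a strong solution. Finally, under
$(\mathrm H_2)$ with $a$ non-critical, the bound in $L^{2m}$ comes from
$|a|\,\|u\|_{2m}^m=\|f-\vi u_t-\Delta u\|_2.$
\end{proof}

\section{Proofs of the finite time extinction theorems}
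\label{proofext}

We use the Gagliardo--Nirenberg inequality~\cite{N} and the dispersive
estimate~\cite[Proposition~2.2.3]{C}. Since
$N(\frac1p-\frac12)=\frac{2\nu_2}p,$ they may be written as
\begin{align}
\label{GN}
\|\vphi\|_2^{p+\nu_\ell}&\le C(N,m,\ell)\,\|\vphi\|_{H^\ell}^{\nu_\ell}\|\vphi\|_p^p,
&&\vphi\in H^\ell\cap L^p,\\
\label{disp}
\|U(\tau)\vphi\|_{p'}&\le\tau^{-2\nu_2/p}\|\vphi\|_p,
&&\vphi\in L^p,\ \tau>0.
\end{align}

\begin{lem}
\label{lemint}
Let $u$ be a strong solution with $f=0.$ Let $0<q<2,$ $\alpha=2-q$ and
$\Lambda>0.$ Suppose that
\begin{gather}
\label{avg}
\int_t^\infty\|u\|_2^q\,\dd s\le\Lambda\int_t^\infty\|u\|_p^p\,\dd s
\quad\text{for all } t\ge0.
\end{gather}
Then $u(t)=0$ for $t\ge\frac{\Lambda}{\alpha\,\Im(a)}\|u(0)\|_2^\alpha.$
\end{lem}

\begin{proof}
Let $Y(t)$ be the left-hand side of \eqref{avg} and let
$L=\frac{\Lambda}{2\Im(a)}.$ Identity \eqref{id} with $v=0$ gives
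$2\Im(a)\int_t^\infty\|u\|_p^p\,\dd s\le\|u(t)\|_2^2,$ so
$Y(t)\le L\|u(t)\|_2^2.$ Hence $Y'=-\|u\|_2^q\le-(Y/L)^{q/2}.$ As long as $Y>0,$
this reads $(Y^{\alpha/2})'\le-\frac\alpha2L^{-q/2}.$ Since
$Y(0)^{\alpha/2}\le L^{\alpha/2}\|u(0)\|_2^\alpha,$ the function $Y$ vanishes by
the time $\frac{2L}\alpha\|u(0)\|_2^\alpha.$
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thmmain},$ Part~$a)$]
As $f$ vanishes after $T_0,$ Theorem~\ref{thmexi} gives
$u\in L^\infty((0,\infty);H^\ell).$ By \eqref{GN}, $u(T_0+\cdot)$ satisfies
\eqref{avg} with $q=p+\nu_\ell$ and
$\Lambda=C\|u\|_{L^\infty((0,\infty);H^\ell)}^{\nu_\ell}.$ Here
$2-q=\alpha_\ell>0,$ because $N<2\ell.$ Lemma~\ref{lemint} gives \eqref{Tstar}.
\end{proof}

\noindent
From here on, $\nu=\nu_2,$ $\alpha=\alpha_2$ and $q=p+\nu=2-\alpha.$

\begin{lem}
\label{lemdisp}
Let $K>0$ and let $v\in C([0,\infty);L^2\cap L^p)$ satisfy
$\|\vi v_t+\Delta v\|_{L^\infty((0,\infty);L^2)}\le K.$ Then for all $t_0\ge0,$
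\begin{gather*}
\int_{t_0}^\infty\|v\|_2^q\,\dd t\le3(2K)^\nu\int_{t_0}^\infty\|v\|_p^p\,\dd t.
\end{gather*}
\end{lem}

\begin{proof}
Set $r(t)=\|v(t)\|_2$ and $\sigma(t)=t+\frac{r(t)}{2K}.$ By \eqref{duhamel},
\begin{gather}
\label{free}
\|v(t+\tau)-U(\tau)v(t)\|_2\le K\tau\quad\text{for all } t,\tau\ge0.
\end{gather}
In particular $r$ is $K$-Lipschitz, so $\sigma$ is Lipschitz and
$\sigma'\ge\frac12.$ If $r(t)>0,$ take $\tau=\frac{r(t)}{2K}.$ By \eqref{free},
$v(\sigma(t))$ is within $\frac12r(t)$ of $U(\tau)v(t),$ whose norm is $r(t).$
With \eqref{disp}, we get
\begin{gather*}
\tfrac12r(t)^2\le\big|\big(v(\sigma(t))\,\big|\,U(\tau)v(t)\big)\big|
\le\tau^{-2\nu/p}\,\|v(\sigma(t))\|_p\,\|v(t)\|_p.
\end{gather*}
Raising this to the power $\frac p2<1$ and using $2xy\le x^2+y^2,$ we obtain
\begin{gather*}
r(t)^q\le(2K)^\nu\big(\|v(t)\|_p^p+\|v(\sigma(t))\|_p^p\big),
\end{gather*}
which also holds if $r(t)=0.$ Now integrate over $(t_0,\infty).$ Since
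$\sigma'\ge\frac12$ and $\sigma(t_0)\ge t_0,$ a change of variable gives
$\int_{t_0}^\infty\|v(\sigma(t))\|_p^p\,\dd t\le2\int_{t_0}^\infty\|v\|_p^p\,\dd t.$
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thmH1}$]
Let $u$ be the solution with $f=0$ and $u(0)=\vphi\ne0.$ By \eqref{H1},
$\|u(t)\|_{H^1}\le M=\|\vphi\|_{H^1}.$ Fix $\chi\in\Dr((-1,2)^N)$ with
$0\le\chi\le1$ and $\chi=1$ on $[0,1]^N.$ For $j\in\Z^N,$ set
$\chi_j=\chi(\cdot-j)$ and $v_j=\chi_ju.$ Then $v_j\in C([0,\infty);L^2\cap L^p)$
and
\begin{gather*}
\vi\partial_tv_j+\Delta v_j=2\nabla\chi_j\cdot\nabla u+(\Delta\chi_j)u-a\chi_jg(u).
\end{gather*}
By H\"older's inequality, $\|\chi_jg(u)\|_2\le\|\chi\|_{\frac2{1-m}}\|u\|_2^m.$
Thus Lemma~\ref{lemdisp} applies to every $v_j$ with the same constant
$K=C(|a|,N,m)(M+M^m).$ Since $N\le3,$ we have $q<2,$ and therefore
\begin{gather*}
\|u\|_2^q\le\Big(\sum_j\|v_j\|_2^2\Big)^{q/2}\le\sum_j\|v_j\|_2^q,
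\qquad\text{while}\qquad\sum_j\|v_j\|_p^p\le3^N\|u\|_p^p.
\end{gather*}
Summing over $j,$ we obtain \eqref{avg} with $\Lambda=3^{N+1}(2K)^\nu.$ We
conclude by Lemma~\ref{lemint}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thmmain},$ Part~$b)$]
Let $\eps_\star\le1,$ $\theta=\min\{1,T_0\}$ and
$M=\|u_0\|_{H^1}+\|f\|_{L^1((0,\infty);H^1)}.$ Condition $(\mathrm H_1)$ holds,
so $\|u(s)\|_{H^1}\le M$ for all $s\ge0.$ By \eqref{small}, we have
$M^{1-m}\le\eps_\star\theta$ if $N=1,$ and $M^{m(1-m)}\le\eps_\star\theta$ if
$N\in\{2,3\}.$ In particular $M\le1,$ and $u=0$ if $\theta=0.$ Assume $\theta>0.$

There is $C_0=C_0(|a|,N,m)$ such that, for all $s\ge0,$
\begin{gather}
\label{two}
T(u(s))\le C_0\,\eps_\star\theta\qquad\text{and}\qquad
T(u(s))\le C_0\|u(s)\|_2^\alpha.
\end{gather}
Indeed, Theorem~\ref{thmH1} gives the second bound. It also gives
$T(u(s))\le CM^{m\nu+\alpha}\le CM^{m(1-m)},$ hence the first bound if
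$N\in\{2,3\}.$ If $N=1,$ Part~$a)$ with $\ell=1,$ $f=0$ and $T_0=0,$ together
with \eqref{H1}, gives $T(u(s))\le CM^{1-m},$ hence the first bound again. We now
fix $\eps_\star\le1$ such that $C_0\,\eps_\star^{\alpha/2}\le\frac14.$

Let $t_k=T_0-2^{-k}\theta$ for $k\ge0.$ As $2\delta=2-\alpha_\ell,$ condition
\eqref{source} reads
$\|f(t)\|_2\le\sqrt{\eps_\star}\,(T_0-t)_+^{1/\alpha_\ell-1}.$ Since
$\alpha_\ell\le\alpha<1$ and $\theta\le1,$ it follows that
\begin{gather}
\label{tail}
\int_{t_k}^\infty\|f\|_2\,\dd t\le\sqrt{\eps_\star}\,(2^{-k}\theta)^{1/\alpha}.
\end{gather}
We claim that $T(u(t_k))\le t_{k+1}-t_k=2^{-k-1}\theta$ for every $k.$ For $k=0,$
this follows from the first bound in \eqref{two}. Suppose it holds for some $k.$
The unforced solution which equals $u(t_k)$ at time $t_k$ then vanishes at time
$t_{k+1}.$ Comparing it with $u$ by \eqref{con} and using \eqref{tail}, we get
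\begin{gather}
\label{last}
\|u(t_{k+1})\|_2^\alpha\le\eps_\star^{\alpha/2}\,2^{-k}\theta.
\end{gather}
The second bound in \eqref{two} gives $T(u(t_{k+1}))\le2^{-k-2}\theta,$ which
proves the claim. So \eqref{last} holds for all $k,$ and $u(T_0)=0$ by
continuity. Since $f$ vanishes after $T_0,$ \eqref{con} with $v=0$ shows that
$u(t)=0$ for all $t\ge T_0.$
\end{proof}

\end{document}
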